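# Double zeros and the non-free locus of line arrangements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Terao's conjecture predicts that freeness of a complex arrangement depends only on its matroid. For line arrangements, the non-free realisations of a matroid are cut out by the maximal minors of a matrix attached to any one line. We show that these minors vanish to order at least two at every non-free realisation, in any characteristic. When the two exponents are equal, the determinants attached to all the lines are, up to units, the square of one function on every normal family. We also show that freeness cannot first fail in codimension greater than two for line arrangements, or greater than three for plane arrangements, whatever the exponents. For equal exponents, a jump of freeness modulo p in a suitable family lifts to characteristic zero. We do not settle Terao's conjecture.

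## 1. Introduction

An arrangement is free if its module of logarithmic derivations is a free module. Freeness is an open condition among the arrangements with a given matroid [Yu], and it is not known whether it can fail at a special member of a complex family. In this paper we determine constraints on the equations and the size of the locus where it fails.

**Realisations.** Let M be a simple matroid of rank ℓ on d elements. A *realisation* of M over a ring B is a list of linear forms α₁, …, α_d in ℓ variables over B whose ℓ×ℓ minors are units on the bases of M and zero elsewhere. Realisations are parametrised by an affine scheme R(M) of finite type over ℤ. Write S for the polynomial ring over B, and put

D = {θ ∈ Der_B(S) : θ(αᵢ) ∈ αᵢS for all i},

graded by the degree of the coefficients. A realisation over a field is *free* if D is a free S-module.

**Conjecture** (Terao; see [OT]). *If one complex realisation of M is free, then all are.*

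**The matrix of a line.** Let ℓ = 3. We call the flats of rank two *points*, and write m_p for the number of lines through p. The reduced characteristic polynomial is

χ₀(t) = t² − (d−1)t + b₂, where b₂ = Σ_p (m_p − 1) − d + 1.

A free realisation can exist only if χ₀(t) = (t−a)(t−b) for integers 1 ≤ a ≤ b. In that case we say that M *has exponents* (a, b).

Fix a line H of the arrangement, with coordinates y, z. The other lines through a point p ∈ H restrict to unit multiples of one linear form β_p. For forms f, g of degree a−1, put θ = f∂_y + g∂_z, and record the Taylor coefficients of θ(β_p) at p of order less than m_p − 1. This defines a map of free modules

Z_H : B[y,z]²_{a−1} → ⊕_{p∈H} H⁰(H, (O_H/β_p^{m_p−1})(a−1)).

The source has rank 2a and the target has rank d − 1 = a + b. Let J_H ⊂ B be the ideal of maximal minors of Z_H. If a = b, it is generated by W_H = det Z_H. By a theorem of Yoshinaga [Yo], the zero set of J_H is exactly the non-free locus.

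**Results.** The main result is that these equations never have a simple zero.

**Theorem A** (Double zeros). *Let M have rank three and exponents (a, b), and take a realisation over a noetherian local ring (B, 𝔪).*

1. *If the closed fibre is not free, then J_H ⊂ 𝔪² for every line H.*
2. *If a = b and B is a normal domain, there is ϑ ∈ B such that W_H is a unit multiple of ϑ² for every line H.*

The matrix Z_H depends only on the points of H and their multiplicities. Theorem A is therefore a constraint that the rest of the arrangement imposes on the motion of those points. In a family contradicting Terao's conjecture, the minors must have a multiple zero on all d lines at once.

The usual bound for determinantal ideals says that the non-free locus has codimension at most b − a + 1. Our second result gives bounds independent of the exponents.

**Theorem B** (Codimension). *Take a realisation of M over a noetherian domain, with free generic fibre. Every irreducible component of the non-free locus has codimension*

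1. *one, if M has rank three and a = b;*
2. *at most two, if M has rank three;*
3. *at most three, if M has rank four.*

The base may have mixed characteristic. This gives a way to pass from finite fields to ℂ.

**Theorem C** (Lifting). *Let M have rank three and exponents (a, a). Let X be an irreducible component of R(M) dominating Spec ℤ, and s ∈ X a non-free point of characteristic p. Suppose that every irreducible component of X ⊗ 𝔽_p through s contains a free point. Then s is a specialisation of a non-free point of characteristic zero, and M is a counterexample to Terao's conjecture.*

The order two in Theorem A is optimal, and the theorem also gives obstructions to realisability.

**Proposition D.** *Let M have rank three and exponents (a, a), and suppose that all points of some line H are triple points.*

1. *W_H is a unit multiple of a − 1. Hence M has no realisation over ℤ/p² if the prime p divides a − 1 exactly once.*
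2. *The dual Hesse matroid has a realisation over the localisation of ℤ[ω] at (1−ω), where ω is a primitive cube root of unity. Every W_H has valuation exactly two there.*

**Previous work.** The restriction used to define Z_H is due to Ziegler [Z1], who also showed that freeness can depend on the characteristic [Z2]. Wakefield and Yuzvinsky [WY] introduced determinants of this kind to study Terao's conjecture. Barakat and Kühne [BK] described the non-free locus by Fitting ideals and treated up to fourteen lines. Faenzi and Vallès [FV] had approached the conjecture through vector bundles.

Recent work treats fifteen and sixteen lines [AS], seventeen lines [MSS] and up to twenty lines [P1]. The stronger conjecture that the generic splitting type is combinatorial fails for twenty-one lines [P2].

Theorems B(1) and C are short consequences of Yoshinaga's criterion and Krull's principal ideal theorem. To our knowledge, Theorem A and Theorem B(2), (3) are new.

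**The approach.** We work with the logarithmic bundle E of the whole family. The matrix Z_H computes the cohomology of E(a−1) restricted to H.

For Theorem A(1), the obstruction to lifting a kernel vector of Z_H is the restriction of a class on ℙ². It is detected in the first cohomology of a line bundle on ℙ², which is zero.

For Theorem A(2), we write W_H as a ratio of two determinants of cohomology on ℙ², and Serre duality makes them inverse to each other. This is the duality behind Barth's description of jumping lines [Ba].

For Theorem B we test freeness by a complex of length ℓ − 1. It is built from the line bundles on a product of projective lines that Eisenbud and Schreyer use to construct supernatural sheaves [ES].

**Scope.** These results restrict the possible counterexamples to Terao's conjecture within a family. They neither exclude nor produce one, and they do not compare different components of R(M). Example 5.1 shows that properties of vector bundles alone cannot exclude a jump. We do not know whether the bounds in Theorem B(2), (3) can be lowered to one.

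**Structure of the paper.** Section 2 constructs the logarithmic bundle in families and recalls the freeness criterion. Section 3 proves Theorem A, Section 4 proves Theorems B and C, and Section 5 contains the examples. No computer calculation is used.

**Conventions.** Rings are commutative and noetherian. Cohomology and base change, semicontinuity and Serre duality over a base ring are used by name.

## 2. Preliminaries

Over a field, the lemmas of this section are known. We give proofs because we need them over an arbitrary base.

### 2.1. The logarithmic bundle

Let θ_E be the Euler derivation. For a hyperplane H with equation α, put D^H = {θ ∈ D : θ(α) = 0}. Then D = Sθ_E ⊕ D^H, so D^H ≅ D/Sθ_E is independent of H. Let E be the associated sheaf on ℙ^{ℓ−1}_B.

The module D is the kernel of S^ℓ → ⊕ S/αᵢ. Hence, for ℓ ≥ 3, we have D^H = ⊕_j H⁰(E(j)). In particular, a realisation over a field is free if and only if E is a direct sum of line bundles.

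**Lemma 2.1.** *Let ℓ = 3. Then E is a vector bundle of rank two whose formation commutes with base change. For every line H of the arrangement there is an exact sequence*

0 → E|_H → O_H² → ⊕_{p∈H} O_H/β_p^{m_p−1} → 0.

*Consequently Z_H, placed in degrees 0 and 1, represents RΓ(H, E(a−1)|_H).*

*Proof.* Let U_p be the open set on which the forms not vanishing at p are invertible. These sets cover ℙ²_B.

Choose H through p, and use a basis of M to choose coordinates. We may assume that H is x = 0 and that the other forms through p are unit multiples of y − c_j x. The differences c_j − c_k are units.

If θ(x) = 0, the conditions at p say that θ(y) is divisible by every y − c_j x. This is equivalent to divisibility by their product, since their differences are nonzerodivisors in B[x,z]. So, over U_p, the module D^H has the basis

∏_j (y − c_j x) ∂_y, ∂_z.

This description is preserved by base change.

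On H the basis restricts to y^{m_p−1}∂_y, ∂_z, which is a basis of the kernel in the displayed sequence. The last map in that sequence is locally surjective. Since H¹(O_H(a−1)) = 0, twisting by O(a−1) and taking cohomology gives the final statement. ∎

**Lemma 2.2.** *Over a field, c₁(E) = 1 − d and c₂(E) = b₂.*

*Proof.* Consider the exact sequence

0 → O(−1) ⊕ E → O³ → ⊕ᵢ O_{Hᵢ} → N → 0,

in which N has finite length. By the local basis above, m concurrent lines in two variables have logarithmic generators of degrees 1 and m − 1. The corresponding cokernel therefore has dimension max(m−2−j, 0) in degree j ≥ 0. Hence N has length (m_p−1)(m_p−2)/2 at p.

Counting pairs of lines gives Σ m_p(m_p−1) = d(d−1). So N has total length (d−1)(d−2)/2 − b₂, and the Chern classes follow from the sequence. ∎

### 2.2. The freeness criterion

**Lemma 2.3** (recovering [Yo]). *Let M have rank three and exponents (a, b). For a realisation over a field and any line H of it, the following are equivalent:*

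1. *the realisation is free;*
2. *Z_H is injective;*
3. *H⁰(E(a−1)) = 0.*

*In this case E ≅ O(−a) ⊕ O(−b).*

*Proof.* If E splits, Lemma 2.2 determines its summands, so (1) implies (2).

Let r be least with H⁰(E(r)) ≠ 0, and take a nonzero section θ of E(r). By minimality, θ vanishes on no curve. In particular θ|_H ≠ 0, so (2) implies r ≥ a, which is (3).

Assume (3). The zero scheme of θ has length c₂(E(r)) = (r−a)(r−b). Suppose that r > a. Then r ≥ b, so both H⁰(E(a)) and H²(E(a)) ≅ H⁰(E(b−3))* vanish. This contradicts

χ(E(a)) = 1 + χ(O(a−b)) ≥ 1.

Hence r = a, and θ has no zeros. So E is an extension of O(−b) by O(−a), and such an extension splits on ℙ². ∎

### 2.3. Complexes

Let B be local. We use three standard facts.

**(F1)** Let F be a vector bundle on ℙⁿ_B or (ℙ¹_B)ⁿ. Then RΓ(F) is represented, compatibly with base change, by a complex of finite free modules in degrees 0, …, n.

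**(F2)** ([KM]) Let B be a domain with fraction field K, and C a bounded complex of finite free modules with C ⊗ K acyclic. Then C has a determinant in K^×, defined up to a unit of B. At a localisation V of B that is a discrete valuation ring, its valuation is

ord_V C = Σᵢ (−1)^{i+1} length Hⁱ(C ⊗ V).

For a square matrix in degrees 0 and 1, this is the usual determinant.

**(F3)** (New Intersection Theorem [R]) Suppose that a complex of finite free B-modules in degrees 0, …, n has nonzero cohomology of finite length. Then dim B ≤ n.

## 3. Double zeros (Theorem A)

We first prove the statement for arbitrary exponents by an obstruction calculation. We then use duality for equal exponents.

### 3.1. Proof of Theorem A(1)

Let k = B/𝔪, and let E₀ be the closed fibre of E. By Lemmas 2.1 and 2.3, the space

ker(Z_H ⊗ k) = H⁰(E₀(a−1)|_H)

is nonzero. If it has dimension at least two, a change of basis makes two columns of Z_H vanish modulo 𝔪. Every maximal minor then lies in 𝔪². So assume that it has dimension one.

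*Step 1 (the kernel comes from the plane).* Take a nonzero section θ of E₀(r) with r minimal. Then r ≤ a−1 and θ|_H ≠ 0.

A nonzero section of E₀(j)|_H with j < a−1 would give two independent sections of E₀(a−1)|_H, on multiplying by forms. So there is no such section. It follows that r = a−1 and that θ|_H vanishes nowhere.

The determinant of E₀(a−1) is O(a−b−2). Wedge product with θ therefore gives an exact sequence

0 → O_H → E₀(a−1)|_H → O_H(a−b−2) → 0.

Since H¹(O_H) = 0, the induced map

θ∧ : H¹(E₀(a−1)|_H) → H¹(O_H(a−b−2))  (3.1)

is injective.

*Step 2 (the obstruction vanishes on H).* As E is flat over B, there is an exact sequence

0 → E₀(a−1) ⊗_k 𝔪/𝔪² → (E/𝔪²E)(a−1) → E₀(a−1) → 0.

Choose a basis (tᵢ) of 𝔪/𝔪². The connecting map sends θ to Σ oᵢ ⊗ tᵢ, with oᵢ ∈ H¹(ℙ², E₀(a−1)). The sequence remains exact on H, so the obstruction to lifting θ|_H modulo 𝔪² is Σ oᵢ|_H ⊗ tᵢ.

Now θ ∧ oᵢ lies in H¹(ℙ², O(a−b−2)) = 0. Restricting to H and using the injectivity of (3.1), we obtain oᵢ|_H = 0 for every i.

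*Step 3 (the minors).* By Step 2, there is a vector v in the source of Z_H that is nonzero modulo 𝔪 and satisfies Z_H v ≡ 0 modulo 𝔪². Extend v to a basis. One column of Z_H then has all its entries in 𝔪², so J_H ⊂ 𝔪². ∎

### 3.2. Proof of Theorem A(2)

If the generic fibre is not free, every W_H is zero by Lemma 2.3, and we take ϑ = 0. Otherwise put

F = E(a), C₁ = RΓ(ℙ²_B, F(−1)), C₂ = RΓ(ℙ²_B, F(−2)).

The generic fibre of F is trivial, so C₁ and C₂ are generically acyclic. Let ϑ ∈ K^× be the determinant of C₁. It does not depend on a choice of line.

Since B is local and c₁(F) = 0, the line bundle det F is trivial. Hence F^∨ ≅ F, and Serre duality gives

C₂ ≅ RHom_B(C₁, B)[−2].

Let V be the localisation of B at a prime of height one. It is a discrete valuation ring because B is normal. For a V-module T of finite length, RHom_V(T, V) is a module of the same length placed in degree one. So Hⁱ(C₁ ⊗ V) and H^{3−i}(C₂ ⊗ V) have equal lengths, and

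ord_V C₂ = − ord_V C₁.

Now take cohomology in

0 → F(−2) → F(−1) → F(−1)|_H → 0.

By Lemma 2.1, the valuation of W_H is

ord_V C₁ − ord_V C₂ = 2 ord_V C₁.

Thus W_H/ϑ² has valuation zero at every prime of height one. Also ϑ has nonnegative valuation there, because W_H ∈ B. By normality, ϑ ∈ B and W_H/ϑ² is a unit. ∎

**Corollary 3.1.** *Let a = b. Along a real-analytic path of real realisations of M, the determinant W_H, computed in analytically varying bases, never changes sign.*

*Proof.* Apply Theorem A(2) to the ring of convergent real power series at each point of the path. Either W_H vanishes identically, or all its zeros have even order. ∎

So a non-free member of a real family cannot be located by a change of sign of W_H.

## 4. The size of the non-free locus (Theorems B and C)

We construct a complex of length ℓ − 1 that detects freeness, and then apply (F3).

### 4.1. Families of rank four

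**Lemma 4.1.** *Let B be local, n ≥ 2, and F a vector bundle on ℙⁿ_B with closed fibre ⊕ O(−eᵢ). Then F ≅ ⊕ O(−eᵢ).*

*Proof.* Every twist of the closed fibre has vanishing H¹, so its sections lift. This gives a map ⊕ O(−eᵢ) → F that is an isomorphism on the closed fibre. By Nakayama's lemma and properness, it is an isomorphism everywhere. ∎

For a flat Y of rank three in M, the forms belonging to Y involve only three suitably chosen coordinates. They give a realisation of M|Y, called the *localisation* at Y. Localisations of free arrangements are free [OT, Thm 4.37].

**Lemma 4.2.** *Take a realisation of rank four over a local ring B. Suppose that every rank-three localisation of the closed fibre is free. Then E is a vector bundle on ℙ³_B whose formation commutes with base change.*

*Proof.* By Lemmas 2.1 and 4.1, the logarithmic bundle of each rank-three localisation splits over B. Its module of logarithmic derivations is therefore free and commutes with base change.

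On the open set where the forms outside Y are invertible, D is obtained from that module by adjoining a variable w and the generator ∂_w. These open sets cover ℙ³_B. Finally, E is a direct summand of the sheaf associated with D. ∎

### 4.2. A test for splitting

Let π : (ℙ¹)ⁿ → ℙⁿ be multiplication of binary linear forms. It is defined over ℤ, it is surjective, and π*O(1) = O(1, …, 1). For integers e₁ ≤ … ≤ e_n and a vector bundle F on ℙⁿ, put

T(F) = RΓ((ℙ¹)ⁿ, π*F ⊗ O(e₁−1, …, e_n−1)).

The complex T(O(−eᵢ)) is acyclic by the Künneth formula, since its i-th factor is RΓ(ℙ¹, O(−1)).

**Proposition 4.3.** *Let n be 2 or 3. Let F be a vector bundle on ℙⁿ over a local domain, with generic fibre O(−e₁) ⊕ … ⊕ O(−e_n) and closed fibre F₀. If T(F₀) is acyclic, then F₀ splits.*

*Proof.* *Step 1 (two vanishings).* We claim that

H⁰(F₀(e₁−1)) = 0 and H⁰(F₀^∨(−e_n−1)) = 0.  (4.1)

A nonzero section of F₀(e₁−1) has nonzero pullback under π. Multiplying it by a nonzero section of O(0, e₂−e₁, …, e_n−e₁) gives a nonzero element of H⁰(T(F₀)). This proves the first vanishing.

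By Serre duality, Hⁿ(T(F₀)) is dual to the space of sections of π*F₀^∨ ⊗ O(−e₁−1, …, −e_n−1). Multiplication by a nonzero section of O(e_n−e₁, …, 0) proves the second vanishing in the same way.

*Step 2 (a filtration).* By semicontinuity there is a nonzero map σ : O(−e₁) → F₀. By (4.1) it vanishes on no divisor, so its cokernel is torsion-free. If n = 2, the cokernel is I(−e₂) for a nonzero ideal sheaf I.

Let n = 3. There is a nonzero map φ : F₀ → O(−e₃) with φσ = 0. Indeed, if e₁ < e₃, any map supplied by semicontinuity has this property. If e₁ = e₃, the space of maps has dimension at least three, and φσ = 0 is one linear condition.

By (4.1), φ vanishes on no divisor. So F₀ has a filtration with quotients

O(−e₁), I(−e₂), I′(−e₃),

where I and I′ are nonzero ideal sheaves. The middle quotient has this form because it is torsion-free of rank one with first Chern class −e₂.

*Step 3 (Hilbert polynomials).* The bundle F₀ has the Hilbert polynomial of ⊕ O(−eᵢ). A proper ideal sheaf in the filtration would make its Hilbert polynomial strictly smaller for large arguments. So all the ideal sheaves are trivial. Then F₀ is an iterated extension of line bundles on ℙⁿ, and it splits. ∎

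### 4.3. Proof of Theorem B

Localise at the generic point of a component of the non-free locus. We obtain a local domain B, of positive dimension, over which the closed fibre is the only non-free fibre. We must bound dim B.

(1) By Lemma 2.3, the maximal ideal is minimal over (W_H). Krull's principal ideal theorem gives dim B = 1.

(2) Put n = 2, and let (e₁, e₂) be the exponents of the generic fibre. At every non-closed point E splits, and by Lemma 4.1 it has the same summands as the generic fibre. So T(E) is acyclic away from the closed point. By Proposition 4.3 it is not acyclic at the closed point. Now (F1) and (F3) give dim B ≤ 2.

(3) Suppose first that some rank-three localisation of the closed fibre is not free. That localisation is free at every other point of Spec B, so (2) gives dim B ≤ 2. Otherwise Lemma 4.2 applies, and the argument of (2) with n = 3 gives dim B ≤ 3. ∎

### 4.4. Proof of Theorem C

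Give X its reduced structure. By Lemma 2.3 its non-free locus is the zero set of W_H. Since X contains a free point, W_H is nonzero, so the free points of X ⊗ ℚ form a nonempty open set.

Let Y be a component of the non-free locus through s. It has codimension one by Theorem B(1). If Y were contained in X ⊗ 𝔽_p, it would be an irreducible component of that fibre, passing through s and containing no free point. This is excluded by hypothesis. Hence Y dominates Spec ℤ, and its generic point is a non-free point of characteristic zero specialising to s.

Choose a closed point of Y ⊗ ℚ and a free closed point of X ⊗ ℚ. Their residue fields are number fields, which we embed in ℂ. Freeness is unchanged by field extension, so M has both a free and a non-free complex realisation. ∎

## 5. Examples (Proposition D)

### 5.1. A line of triple points

*Proof of Proposition D(1).* The line H has a points, and each imposes a condition of order zero and a condition of order one. Up to units, we may take β₁ = y and βᵢ = z − cᵢy for 2 ≤ i ≤ a. The differences cᵢ − c_j are units. Put q = ∏_{i≥2}(z − cᵢy).

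Write θ_E = y∂_y + z∂_z. The derivations of degree a−1 satisfying the conditions of order zero are

θ = hθ_E + c·q ∂_z, with deg h = a−2 and c ∈ B.

They form a free module of rank a, also after any base change. So the map recording the a conditions of order zero is surjective. Up to a unit, W_H is therefore the determinant of the remaining a conditions on (h, c).

These conditions are the values of θ(βᵢ)/βᵢ at the corresponding points. In terms of h̃ = h + c ∂_z q, they are

h̃(1, cᵢ) for 2 ≤ i ≤ a, and h̃(0,1) − (a−1)c.

The first a−1 of them have a unit Vandermonde determinant in the coefficients of h̃. So W_H is a unit multiple of a − 1.

Suppose that p divides a − 1 exactly once and that M is realised over ℤ/p². The closed fibre is not free, by Lemma 2.3. Theorem A(1) then gives W_H = 0 in ℤ/p², a contradiction. ∎

### 5.2. The dual Hesse arrangement

*Proof of Proposition D(2).* The dual Hesse arrangement consists of the nine lines

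x − ωⁱy, y − ωʲz, z − ωᵏx (i, j, k ∈ {0, 1, 2}).

It has twelve triple points and no other points, so a = b = 4.

Put ϖ = 1 − ω and [i] = (1 − ωⁱ)/ϖ. Substitute y = x + ϖu and z = x + ϖv, and divide each form by ϖ. This gives the forms

[i]x − ωⁱu, [j]x + u − ωʲv, [k]x + v

over ℤ[ω]. Modulo ϖ they become ix − u, jx + u − v and kx + v. These are the nine lines of ℙ²(𝔽₃) that miss the point (0 : 1 : −1), and they too have exactly twelve dependent triples.

Dependent triples remain dependent under reduction, so the two matroids agree. The forms are therefore a realisation over the localisation at ϖ. By part (1), every W_H is a unit multiple of 3, which has valuation two. In Theorem A(2) one may take ϑ = ϖ. ∎

The loss of freeness in characteristic three is an instance of the phenomenon found in [Z2]. It does not contradict Terao's conjecture: the whole fibre at 3 is non-free, so Theorem C does not apply.

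### 5.3. A limit of trivial bundles

**Example 5.1.** Split bundles on ℙ² can specialise to non-split ones; see [S] for a general study of such deformations. Over k[t], consider the complex

O(−1) → O(−1) ⊕ O² ⊕ O(1) → O(1)

with maps (t, x, y, z²)ᵀ and (−z², y, −x, t). The first map is injective at every point and the second is surjective at every point. So the middle cohomology F is a vector bundle of rank two.

For t ≠ 0, the two entries t cancel the summands O(−1) and O(1), and F_t ≅ O². For t = 0, the middle summand O(1) gives a nonzero section of F₀(−1). Since c₁(F₀) = c₂(F₀) = 0, the bundle F₀ does not split.

A proof of Terao's conjecture in families must therefore use more about arrangements than the existence of the bundle E and its Chern classes.
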